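\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\huge Smooth isometric embeddings of negatively curved horodiscs}

\vspace{0.2in}

{\huge Plongements isom\'etriques lisses d'horodisques \`a courbure
n\'egative}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\begin{quote}
{\bf Abstract:} We prove that every horodisc of a complete, simply
connected surface of negative curvature has a smooth isometric embedding
in Euclidean $3$-space. In the hyperbolic plane the same holds for strips
of any width about a geodesic.
\end{quote}

\begin{quote}
{\bf R\'esum\'e:} Nous montrons que tout horodisque d'une surface
compl\`ete, simplement connexe et \`a courbure strictement n\'egative admet
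un plongement isom\'etrique lisse dans l'espace euclidien de dimension $3$.
Dans le plan hyperbolique, il en va de m\^eme des bandes de largeur
quelconque autour d'une g\'eod\'esique.
\end{quote}

\section{Introduction}
We realize large parts of a complete, simply connected surface of negative
curvature as smooth surfaces in $\R^3$ without
self-intersections\footnote{Throughout, smooth means $C^\infty$, and an
embedding is an immersion that is a homeomorphism onto its image.}:
every compact set, every horodisc, and every closed set with a single point
at infinity. No bounds on the curvature or its derivatives are assumed.
In the upper half-plane model of the hyperbolic plane this covers the region
above the graph of any positive continuous function, however fast that
function decays.

Some restriction on the domain is necessary. The hyperbolic plane has no
smooth isometric immersion in $\R^3$, see \cite{hi01}, and neither has a
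hyperbolic half-plane, see \cite{ef75}, although isometric embeddings of
class $C^1$ exist, see \cite{ku55}. In the other direction, Poznyak
\cite{po66} immersed geodesic discs of negative curvature and, under uniform
bounds on the metric, infinite strips. Horodiscs, expanding strips and wide
classes of other unbounded domains followed in work of Shikin, Kaidasov and
Tunitsky, see \cite{ks86}, \cite{ks87}, \cite{tu89} and the survey
\cite{ro92}.

These are immersion theorems, and their prototype is far from injective:
a horodisc covers Beltrami's pseudosphere infinitely often. To our knowledge
it has remained open whether the self-intersections can be avoided, even for
a horodisc of constant curvature. The closest earlier embeddings that we
know of are Dini's classical helicoids. They realize the region between a
geodesic and one of its equidistants in the hyperbolic plane, which contains
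discs of any prescribed radius if the equidistant is far enough
away\footnote{This use of Dini's surfaces is folklore; we recall it from a
discussion on MathOverflow.}, but never a horodisc.

We roll the surface up into a thin scroll. As an immersion, the scroll comes
from a small solution of the Gauss--Codazzi equations, written as a
hyperbolic system. This is the method of Rozhdestvenskii \cite{ro62} and
Poznyak \cite{po66}, and Section 2 gives the version that we need. The new
step is in Section 3: the Cauchy data can be chosen so that the sections of
the scroll by a family of parallel planes all have monotone curvature. Their
osculating circles are then nested, by the Tait--Kneser theorem, and this
keeps the sheets of the scroll apart no matter how close together they lie.
In Section 4 we use the symmetry of the hyperbolic plane to admit a second
end of bounded width.

\section{Scrolls along a geodesic}
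Let $\Sigma$ be a complete, simply connected surface with a smooth metric of
curvature $-k^2$, where $k$ is a positive function, and let $\gamma$ be a
unit speed geodesic. Fermi coordinates $(s,t)\in\R^2$ along $\gamma$ are
global, and the metric reads
$$
   dt^2+B^2ds^2,\qquad B_{tt}=k^2B,\quad B(s,0)=1,\quad B_t(s,0)=0 .
$$
In particular $B\geq1$. An isometric immersion $F$ into $\R^3$ has an
orthonormal frame $e_1=F_t$, $e_2=F_s/B$, $n=e_1\times e_2$. Writing
$L,M,N$ for the components of its second fundamental form with respect to
$(e_1,e_2)$, we have
\begin{equation}\label{frame}
\begin{gathered}
   e_{1t}=Ln,\qquad e_{2t}=Mn,\qquad n_t=-Le_1-Me_2,\\
   e_{1s}=B_te_2+BMn,\qquad e_{2s}=-B_te_1+BNn ,
\end{gathered}
\end{equation}
and the Gauss--Codazzi equations are
$$
   LN-M^2=-k^2,\qquad (BN)_t-M_s=B_tL,\qquad (B^2M)_t=BL_s .
$$

Given a smooth positive function $\eps=\eps(s)$, we solve the Gauss equation
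in terms of two functions $p>0$ and $q$ by
\begin{equation}\label{ansatz}
   L=\frac{\eps B\Delta}{p},\qquad M=-\frac qp,\qquad N=\frac1{\eps Bp},
   \qquad \Delta:=q^2-k^2p^2 .
\end{equation}
Multiply the first Codazzi equation by $-\eps p^2$ and the second by
$-p/B^2$, and use the first to eliminate $p_t$ from the second. This gives
the equivalent system
\begin{equation}\label{system}
\begin{aligned}
   p_t+\eps\,(q\,p_s-p\,q_s)&=-\eps^2BB_t\,p\,\Delta,\\
   q_t+\eps\,(q\,q_s-k^2p\,p_s)&=-2\frac{B_t}B\,q+2\eps kk_s\,p^2
      -\Bigl(\eps'+\eps\frac{B_s}B+\eps^2BB_t\,q\Bigr)\Delta ,
\end{aligned}
\end{equation}
for which we prescribe $(p,q)=(1,0)$ on $t=0$.
The system becomes symmetric hyperbolic when its first equation is
multiplied by $k^2$, and its characteristic speeds are
$ds/dt=\eps\,(q\pm kp)$. It still makes sense where $\eps$ vanishes, and for
$\eps\equiv0$ its solution is $(p,q)\equiv(1,0)$.

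We use the standard theory of quasilinear symmetrizable hyperbolic systems
with smooth coefficients, see \cite[Ch.~16]{ta11}: the Cauchy problem has a
smooth solution for a short time, this solution continues for as long as its
$C^1$-norm stays bounded, and it is unique in every backward cone whose
slope bounds the characteristic speeds.

Let $J$ be either $\{0,1,2,\dots\}$ or $\Z$, and fix a non-decreasing
sequence of numbers $T_j\geq2$, $j\in J$. We put
$$
   Q_j:=\{|s-j|<\tfrac23,\ |t|<T_j\},\qquad
   \|\eps\|_j:=\|\eps\|_{C^3[j-2,j+2]} .
$$
The union $\Omega$ of the $Q_j$ is open and simply connected. It has the
form $\{s\in I,\ |t|<T(s)\}$, where $I$ is $(-\frac23,\infty)$ or $\R$, and
where $T$ is non-decreasing and lower semicontinuous.

To solve \eqref{system} on $Q_j$, multiply $\eps$ by a fixed cut-off
function that equals $1$ near $[j-1,j+1]$ and is supported in $(j-2,j+2)$.
Outside the latter interval, replace $B$ and $k$ by smooth positive
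functions that do not depend on $s$ for large $|s|$. Consider the energy
$$
   E(t):=\sum_{m=0}^2\int_\R
   \Bigl(k^2\bigl(\partial_s^m(p-1)\bigr)^2+(\partial_s^mq)^2\Bigr)\,ds .
$$
By the Sobolev inequality, $\sqrt E$ bounds $p-1$, $q$, $p_s$ and $q_s$ up
to a constant. On the right hand side of \eqref{system}, every term except
the linear one contains a factor $\eps$ or $\eps'$. So, differentiating up
to twice in $s$ and integrating the symmetric top order terms by parts, we
obtain
\begin{equation}\label{energy}
   |E'|\leq c\,\bigl(E+\|\eps\|_j^2\bigr),\qquad E(0)=0,
\end{equation}
as long as $|t|\leq T_j$, $E\leq1$ and $\|\eps\|_j\leq1$, with a constant
$c$ that does not depend on $\eps$. If $\|\eps\|_j$ is small, Gronwall's
inequality now shows that the solution exists for $|t|\leq T_j$ and that
$\sqrt E$ is bounded by a constant times $\|\eps\|_j$. The equations give
the same bound for $p_t$ and $q_t$.

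Taking $\|\eps\|_j$ smaller still, we have $p\geq\frac12$, and the
characteristic speeds are at most $1/(4T_j)$ in absolute value. The backward
cone of a point of $Q_j\cap Q_{j+1}$ then lies over $[j,j+1]$, where both
modified systems agree with \eqref{system}. Hence the solutions fit together
to a smooth solution on $\Omega$, and Bonnet's theorem yields:

\begin{lemma}
There are positive numbers $\eta_j$ and $c_j$ with the following property.
Every smooth $\eps>0$ with $\|\eps\|_j\leq\eta_j$ for all $j\in J$ gives
rise to a smooth isometric immersion $F:\Omega\to\R^3$ with second
fundamental form \eqref{ansatz}, where $(p,q)=(1,0)$ on $t=0$ and
$$
   \|(p-1,q)\|_{C^1(Q_j)}\leq c_j\,\|\eps\|_j .
$$
\end{lemma}

We call $F$ the \emph{scroll} with radius function $\eps$, and normalize it
by $F(0,0)=0$. Below, $O(X)$ denotes a quantity that is bounded on $Q_j$ by
$X$ times a constant depending on the metric, on $j$ and on $T_j$, but not
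on $\eps$. We shall decrease each $\eta_j$ a finite number of times before
choosing $\eps$.

\section{Embedding of horodiscs}
Since $B_t$ and $M$ vanish on $t=0$, the vector $e:=e_1(s,0)$ is constant by
\eqref{frame}. Thus $\gamma$ is mapped to a curve of curvature $1/\eps$ in
the plane $e^\perp$. We study the sections of the scroll by the parallel
planes, that is, the level curves of $z:=\langle F,e\rangle$.

Write $e=x_1e_1+x_2e_2+x_3n$. By \eqref{frame},
\begin{equation}\label{axis}
   x_{1t}=Lx_3,\qquad x_{2t}=Mx_3,\qquad x_{3t}=-Lx_1-Mx_2,
\end{equation}
with $x=(1,0,0)$ on $t=0$. The large coefficient $N$ does not occur in these
equations, while $L$, $M$ and their first derivatives are $O(\|\eps\|_j)$.
Integrating \eqref{axis} and its $s$-derivative, we see that $x-(1,0,0)$ and
its first derivatives are $O(\|\eps\|_j)$ as well.

Now $dz=x_1dt+Bx_2ds$ and $z(s,0)=0$. For small $\eta_j$ we therefore have
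$z_t\geq\frac12$ and $|z-t|<1$ on $\Omega$, so that $(s,z)$ maps the open
set
$$
   W:=\{(s,t)\in\Omega\,:\,|z(s,t)|<T(s)-1\}
$$
diffeomorphically onto $\{s\in I,\ |z|<T(s)-1\}$. Note that $W$ contains
every point of $\Omega$ with $|t|\leq T(s)-2$. As $T$ is non-decreasing,
each level set of $z$ in $W$ is a \emph{connected} curve, parametrized by
$s$, along which
\begin{equation}\label{slope}
   \frac{dt}{ds}=-\frac{Bx_2}{x_1}=O(\|\eps\|_j).
\end{equation}

The image of such a curve is a plane curve with unit tangent
$(x_1e_2-x_2e_1)/\sqrt{1-x_3^2}$ and unit normal $(n-x_3e)/\sqrt{1-x_3^2}$.
By Meusnier's theorem its curvature is
$$
   \kappa=\frac{Nx_1^2-2Mx_1x_2+Lx_2^2}{(1-x_3^2)^{3/2}}
         =\frac{\Psi}{\eps B},
$$
where
$$
   \Psi:=\frac{x_1^2/p+\eps B\,(Lx_2^2-2Mx_1x_2)}{(1-x_3^2)^{3/2}} .
$$
By the estimates above, $\Psi-1$ and its first derivatives are
$O(\|\eps\|_j)$. In particular $\kappa>0$ for small $\eta_j$, and along a
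section
\begin{equation}\label{growth}
   \frac{d}{ds}\log\kappa=-\frac{\eps'}{\eps}-\frac{B_s}{B}+R,
   \qquad
   R:=\frac{\Psi_s}{\Psi}
      +\Bigl(\frac{\Psi_t}{\Psi}-\frac{B_t}{B}\Bigr)\frac{dt}{ds}.
\end{equation}
Here $R=O(\|\eps\|_j)$ by \eqref{slope}, and we decrease the $\eta_j$ so
that $|R|<1$.

Suppose that $d\kappa/ds>0$ along all sections. Let $C(s,z)$ be the closed
osculating disc at $s$ of the section at height $z$, with centre $m$ and
radius $r=1/\kappa$. Then $|dm/ds|=-dr/ds$, and the direction of $dm/ds$,
being that of the normal, is not constant on any interval. Hence
$|m(s',z)-m(s,z)|<r(s,z)-r(s',z)$ for $s<s'$, that is,
\begin{equation}\label{nested}
   C(s',z)\subset\operatorname{int}C(s,z)\qquad\text{for }s<s',
\end{equation}
with the interior taken in the plane of the section\footnote{This is the
Tait--Kneser theorem with its usual proof, see \cite{gtt13}.}. Since the
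point of the scroll with coordinates $(s,z)$ lies on the boundary circle of
$C(s,z)$, the map $F$ is injective on $W$.

Its inverse is continuous. Indeed, let the images of points $(s_i,z_i)$ of
$W$ converge to the image $P$ of a point $(s,z)$ of $W$. Then $z_i\to z$.
Take $h>0$ so small that $(s\pm h,z)$ lie in $W$. If $s_i\geq s+h$
infinitely often, then these images lie in $C(s+h,z_i)$, so that
$P\in C(s+h,z)$. If $s_i\leq s-h$ infinitely often, then these images lie
outside $\operatorname{int}C(s-h,z_i)$, so that
$P\notin\operatorname{int}C(s-h,z)$. Both conclusions contradict
\eqref{nested}. Hence $s_i\to s$, and we have shown:

\begin{lemma}
If the right hand side of \eqref{growth} is positive on $W$, then the scroll
restricts to an embedding of $W$.
\end{lemma}

It remains to find a radius function that is small in each of the norms
$\|\cdot\|_j$ and has a large logarithmic rate of decay. On a half-line
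these two demands are compatible. Let $J=\{0,1,2,\dots\}$, and let $\chi$ be
smooth and non-increasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on
$[1,\infty)$. For $s\geq-2$ put
$$
   \eps(s):=\sum_{i\geq0}a_i\exp(-\lambda_is)\,\chi(s-i),\qquad
   \lambda_i:=1+\sup_{Q_0\cup\dots\cup Q_{i+1}}\Bigl|\frac{B_s}B\Bigr| .
$$
The $i$-th term vanishes for $s\geq i+1$, so it contributes to $\|\eps\|_j$
only when $j\leq i+2$. Choose $a_i>0$ so small that each of these finitely
many contributions is at most $2^{-i-1}\eta_j$, and that the term has
$C^i$-norm at most $2^{-i}$. Then $\eps$ is smooth and positive, and
$\|\eps\|_j\leq\eta_j$ for all $j$. Only terms with $i+1\geq j$ are non-zero
on $Q_j$, whence
$$
   -\frac{\eps'}\eps\geq1+\Bigl|\frac{B_s}B\Bigr|\qquad\text{on }\Omega .
$$
As $|R|<1$, the lemma applies.

The scroll can be made as thin as we please. We have $F_{tt}=Ln$, so
$F(s,t)-F(s,0)-te=O(\|\eps\|_j)$, while $|F(s,0)|\leq2\sup\eps\leq2\eta_0$
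by \eqref{nested}.

Finally, let $D\subset\Sigma$ be a set for which $D\cap\{s\leq\sigma\}$ is
compact for every $\sigma\in\R$. After a shift of $s$ we have $s\geq0$ on
$D$. Choosing the $T_j$ at the outset so that $|t|\leq T_j-2$ on
$D\cap\{s\leq j+1\}$, we obtain $D\subset W$. This establishes our main
result:

\begin{theorem}
Let $\Sigma$ be a complete, simply connected surface with a smooth metric of
negative curvature, and let $(s,t)$ be Fermi coordinates along a geodesic.
Let $D\subset\Sigma$ be such that $D\cap\{s\leq\sigma\}$ is compact for
every $\sigma\in\R$. Then, for every $\delta>0$, an open neighbourhood of
$D$ has a smooth isometric embedding in $\R^3$ whose image lies within
distance $\delta$ of a straight line.
\end{theorem}

Compact sets satisfy the hypothesis. So does a closed set whose only point
at infinity is $\gamma(+\infty)$, since that is not a point at infinity of
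any of the convex half-planes $\{s\leq\sigma\}$.

For a horodisc\footnote{If the curvature tends to zero, a horodisc may have
more than one point at infinity, so a separate argument is needed.}
$D=\{b\leq0\}$, let $\gamma$ be a geodesic with Busemann function
$b=\lim_{r\to\infty}(\operatorname{dist}(\cdot,\gamma(r))-r)$. Recall that
$b$ is convex and of class $C^1$, and that $-\nabla b$ is tangent to the
rays asymptotic to $\gamma$. Suppose that the closed convex set
$D\cap\{s\leq\sigma\}$ is unbounded for some $\sigma\geq0$. It then contains
a ray issuing from $\gamma(\sigma)$ at an angle of at least $\pi/2$ to
$\gamma'(\sigma)$. Along this ray $b$ is convex and bounded above, with
non-negative initial derivative, hence constant. The asymptotes of $\gamma$
from two points of the ray are therefore both perpendicular to it. This is
impossible, because geodesics with a common perpendicular diverge in
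negative curvature. Consequently:

\begin{corollary}
In a complete, simply connected surface of negative curvature, every
horodisc, every geodesic disc and every closed set with at most one point at
infinity has a neighbourhood that embeds smoothly and isometrically in
$\R^3$.
\end{corollary}

\section{Embedding of strips in the hyperbolic plane}
A radius function that is bounded and decreasing on the whole line cannot
have $-\eps'/\eps$ bounded away from zero. To treat a second end we
therefore need a better estimate for the remainder $R$ in \eqref{growth}.
Such an estimate holds in the hyperbolic plane, where $k=1$ and $B=\cosh t$
do not depend on $s$.

Take $J=\Z$ and $T_j=T_0$ for $j\leq0$. By translation invariance, all
constants belonging to indices $j\leq0$ can be chosen independently of $j$.
For a small constant radius $\eps_0$, the system \eqref{system} has the
solution
$$
   p_0=(1-\eps_0^2\sinh^2t)^{-1/2},\qquad q_0=0,
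$$
which describes a surface of revolution. The associated functions $x$ and
$\Psi$ depend on $t$ alone, and $x_2=0$ by \eqref{axis}.

For $j\leq0$ we compare the scroll with this solution, taking
$\eps_0:=\eps(j)$. Put $\theta_j:=\|\eps-\eps_0\|_j$, and repeat the
argument of Section 2 for the unknown $(p-p_0,q)$, cutting off
$\eps-\eps_0$ in place of $\eps$. Since $p_{0s}=0$, this unknown satisfies a
system with the same principal part. Its right hand side is a smooth
function of $t$, $\eps_0$ and $(\eps-\eps_0,\eps',p-p_0,q)$ that vanishes
when the last four arguments do. Thus \eqref{energy} holds for the energy of
$(p-p_0,q)$, with $\theta_j$ in place of $\|\eps\|_j$, uniformly for small
$\eps_0$. By uniqueness in cones, the solution so obtained agrees on $Q_j$
with the previous one, once $\eta_0$ is small.

It follows that $p-p_0$ and $q$ are $O(\theta_j)$ in $C^1(Q_j)$. By
\eqref{ansatz} and \eqref{axis}, the functions $L$, $M$, $x$ and $\Psi$ then
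differ from their rotational counterparts by $O(\theta_j)$ in $C^1(Q_j)$.
In particular $\Psi_s$ and $x_2$ are $O(\theta_j)$, and \eqref{slope} and
\eqref{growth} give
\begin{equation}\label{remainder}
   |R|\leq c\,\theta_j\qquad\text{on }Q_j,\quad j\leq0,
\end{equation}
with $c$ independent of $j$ and $\eps$.

Now let $\psi(s):=\frac12(1-\tanh s)$ and
$$
   \eps(s):=\psi(s)\sum_{i\geq2}a_i\,\chi(s-i).
$$
As before, small $a_i>0$ make $\eps$ smooth and positive with
$\|\eps\|_j\leq\eta_j$ for all $j\in\Z$. On $Q_j$ with $j\geq1$ we have
$s>0$, so
$$
   -\eps'/\eps\geq-\psi'/\psi=1+\tanh s>1>|R| .
$$
For $s\leq2$ we have $\eps=a\psi$, where $a:=\sum a_i$. The second and third
derivatives of $\psi$ are bounded by a constant times
$|\psi'|=1/(2\cosh^2s)$, and $|\psi'|$ varies by a bounded factor on
intervals of length $4$. Hence \eqref{remainder} gives $|R|\leq c'a|\psi'|$
on every $Q_j$ with $j\leq0$, for a single constant $c'$, whereas
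$-\eps'/\eps=|\psi'|/\psi\geq|\psi'|$ there. If $c'a<1$, the right hand side
of \eqref{growth} is positive everywhere, and the lemma of Section 3 yields:

\begin{theorem}
Let $(s,t)$ be Fermi coordinates along a geodesic of the hyperbolic plane,
and let $D$ be a set such that $|t|$ is bounded on $D\cap\{s\leq\sigma\}$
for every $\sigma\in\R$. Then an open neighbourhood of $D$ has a smooth
isometric embedding in $\R^3$. In particular this holds for a strip of any
width about a geodesic, and for the union of such a strip with a horodisc
centred at one of its ends.
\end{theorem}

Our argument does not reach domains that widen without bound at both ends,
such as the convex hull of two horodiscs, cf.\ \cite{ks86}. A scroll still
immerses such a domain, but we can provide one only with a radius function
that tends to zero in both directions, and so is not monotone. We do not
know whether these domains can always be embedded.

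\end{document}
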